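\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\pt}{\T[\![t]\!]}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Ini}{\operatorname{In}}

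\title[A short proof of the fundamental theorem]{A short proof of the fundamental theorem of tropical differential algebra over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the fundamental theorem of Gallinaro and Mereta for tropical partial differential equations over a valued field of characteristic $0$. A tropical solution defines a pseudovaluation on a ring of Laurent polynomials in the Taylor coefficients. A maximal pseudovaluation above it is a valuation, and this valuation is a power series solution over an extension field. The argument treats all the coefficients at once, so it needs no truncation, no model theory and no appeal to the fundamental theorem of tropical geometry. The application to radii of convergence follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

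\section*{Introduction}

A formal power series solves a system of algebraic differential equations exactly when its coefficients solve an infinite system of polynomial equations. Tropical differential algebra asks what can be said about these coefficients without computing them: which of them vanish and, over a valued field, how large the others are.

The subject began with Grigoriev \cite{Gri}, whose tropical equations constrain the support of a solution. Aroca, Garay and Toghani \cite{AGT} proved that, over an uncountable algebraically closed field of characteristic $0$, every tropical solution of an ordinary differential ideal is the support of a true solution. This is the differential analogue of the fundamental theorem of tropical geometry \cite[Theorem 3.2.3]{MS}. It was extended to partial differential equations in \cite{FGH}, and initial ideals were brought into the theory in \cite{FT,HG}.

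Supports say nothing about convergence. Giansiracusa and Mereta \cite{GiM} therefore refined the theory so that it records the valuations of the coefficients. In their setting a series in $R^K_m=K[\![t_1,\dots,t_m]\!]$ is tropicalized in two ways. The map $\tv$, used for solutions, takes the valuation of every coefficient. The map $v$, used for equations, keeps only the Newton polyhedron and the valuations at its vertices. The pair $(v,\tv)$ is called a differentially enhanced valuation.

The fundamental theorem in this setting is due to Gallinaro and Mereta \cite[Theorem A]{GaM}, and our purpose is to give a simpler proof of it. All valued fields in this paper have valuations in $\T=\R\cup\{\infty\}$, possibly trivial.

\begin{thmA}[Fundamental theorem of tropical differential algebra]\label{thm:A}
Every valued field $K$ of characteristic $0$ has an algebraically closed valued extension $L$, with value group $\R$, for which the following holds. Let $m,n\ge1$, let $(v,\tv)$ be the differentially enhanced valuation of $R^L_m$, let $I\subseteq R^K_m\{x_1,\dots,x_n\}$ be a differential ideal, and put $I_L=IR^L_m\{x_1,\dots,x_n\}$. Then these three subsets of $\T[\![t_1,\dots,t_m]\!]^n$ are equal:
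\begin{enumerate}
\item the image under $\tv$ of the set of solutions of $I$ in $(R^L_m)^n$;
\item the set of solutions of $\trop_v(I_L)$;
\item the set of those $S$ such that, for every $\omega\in\R^m_{>0}$ with rationally independent coordinates, the initial ideal $\Ini_{(S,\omega)}(I)$ contains no monomial.
\end{enumerate}
Moreover, $I$ and $I_L$ may be interchanged in \textup{(2)} and in \textup{(3)}, and in \textup{(3)} it is enough to test a single $\omega$.
\end{thmA}

The statement in \cite{GaM} assumes $K$ algebraically closed, which will not be needed. An example in \cite[Section 2]{GaM} shows that one cannot always take $L=K$.

The proof in \cite{GaM} is the only earlier one we know for nontrivial valuations. It reduces to finitely many equations by Ritt's basis theorem, truncates the system satisfied by the Taylor coefficients, and applies the fundamental theorem of tropical geometry to each truncation. It then passes to the limit using a compactness theorem of Hrushovski and Loeser \cite{HL} for spaces of types. For (3) it uses a lemma that represents the elements of an initial ideal as initial forms.

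We use none of these steps. Put $t=0$ in \emph{every} element of $I$. This gives an ideal $J$ in a polynomial ring with infinitely many variables, and a tropical solution gives weights for these variables. The tropical equations ensure that the weighted Gauss valuation induces a pseudovaluation modulo $J$. By a lemma of Bergman, there is a valuation above this pseudovaluation. It takes the prescribed values on the variables because we have inverted them. Nothing here depends on the number of variables, so there is no limit to take, and the same argument yields one field $L$ for all ideals. Finally, the leading coefficients of a true solution form a zero of the initial ideal in a torus, which gives (3). We rely only on textbook facts: the lemmas of Zorn, Fekete and Dickson, basic properties of polyhedra, and the extension of a valuation to an algebraic closure.

The tools are old, and our contribution is to combine them so that the limit process disappears. Lemma \ref{lem:bergman} is due to Bergman \cite{Bergman}. It is a form of the nonemptiness of the Berkovich spectrum \cite[Theorem 1.2.1]{Berkovich}, and we prove it by the standard smoothing arguments of \cite[\S1.3.2]{BGR}. For finitely many variables, Proposition \ref{prop:lift} is a known form of the fundamental theorem of tropical geometry, going back to \cite{BG,EKL}. The closest version is that of Draisma \cite[Theorem 4.2]{Dra}, whose proof also uses a quotient of the Gauss norm, by way of affinoid algebras, and contains a change of base field equivalent to our Step 1. Universal valued fields akin to that of Corollary \ref{cor:L} were constructed by Stepanov \cite{Ste}. The passage to Taylor coefficients is the one used in \cite{AGT,FGH,GaM}, and the idea of testing vertices with irrational vectors $\omega$ comes from \cite[Section 4]{GaM}.

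As in \cite{GaM}, the theorem shows that radii of convergence can be read off tropically. See \cite{MV} for recent computations of this kind.

\begin{corA}\label{cor:B}
For a differential ideal $I\subseteq K[\![t]\!]\{x\}$ in one independent variable, the solutions of $\trop_v(I)$ and the solutions of $I$ in $L[\![t]\!]$ have the same set of radii of convergence.
\end{corA}

\subsection*{Organisation of the paper}
Section \ref{sec:tde} recalls the definitions and restates them in terms of dominant terms. Section \ref{sec:alg} solves infinite polynomial systems with prescribed valuations and constructs $L$. The equality of (1) and (2) is proved in Section \ref{sec:first}, and (3) is added in Section \ref{sec:initial}. Section \ref{sec:radius} deduces Corollary \ref{cor:B}. A table of notations closes the paper.

\section{Tropical differential equations and dominant terms}\label{sec:tde}

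We recall the objects of \cite{GiM,GaM} that occur in Theorem \ref{thm:A}. In this section $(F,v_F)$ is a valued field of characteristic $0$. Throughout, $0\cdot\infty=0$.

\subsection*{Differential polynomials}
Write $t=(t_1,\dots,t_m)$ and $R^F_m=F[\![t]\!]$. Let $E=\{1,\dots,n\}\times\N^m$, and write $x_e=x_i^{(\jj)}$ for $e=(i,\jj)\in E$. The ring of differential polynomials is
\[
R^F_m\{x_1,\dots,x_n\}=R^F_m[x_e\mid e\in E].
\]
Its derivations $d_1,\dots,d_m$ extend the partial derivatives, and the iterates $d^\rr$, for $\rr\in\N^m$, satisfy $d^\rr x_i^{(\jj)}=x_i^{(\jj+\rr)}$. An ideal is \emph{differential} if it is stable under the derivations. For $y\in(R^F_m)^n$ we put $y_e=d^\jj y_i$, and $f(y)$ is obtained by substituting $y_e$ for $x_e$ in $f$. Thus $(d^\rr f)(y)=d^\rr(f(y))$. We call $y$ a \emph{solution} of $I$ if $f(y)=0$ for all $f\in I$.

\subsection*{Valuations and dominant terms}
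Let $G$ be a totally ordered abelian group. A \emph{valuation} on a commutative ring $R$ is a map $w\colon R\to G\cup\{\infty\}$ with
\[
w(0)=\infty,\quad w(1)=0,\quad w(a-a')\ge\min\{w(a),w(a')\},\quad w(aa')=w(a)+w(a').
\]

\begin{defin}
Let $U$ be any set and $b\in(G\cup\{\infty\})^U$. The \emph{$b$-value} of a term $cx^\lambda\in R[x_u\mid u\in U]$ is $w(c)+\sum_u\lambda_ub_u$. A term of a polynomial is \emph{$b$-dominant} if its value is finite and strictly smaller than the value of every other term.
\end{defin}

\begin{lem}\label{lem:easy}
If $f(a)=0$ for some $a\in R^U$ with $w(a_u)=b_u$ for all $u$, then $f$ has no $b$-dominant term.
\end{lem}

\begin{proof}
The $b$-value of $cx^\lambda$ is $w(ca^\lambda)$. If one term were dominant, $w(f(a))$ would equal its value, which is finite.
\end{proof}

\subsection*{Tropicalization}
Let $\pt$ be the set of series $T=\sum_{\jj\in\N^m}c_\jj t^\jj$ with $c_\jj\in\T$. The support of $T$ is $\{\jj\mid c_\jj\ne\infty\}$, and its tropical derivatives are
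\[
d^\jj T=\sum_{\rr\in\N^m}\Bigl(c_{\rr+\jj}+v_F\bigl((\rr+\jj)!/\rr!\bigr)\Bigr)t^\rr,
\qquad\text{where }\jj!=j_1!\cdots j_m!.
\]
The map $\tv\colon R^F_m\to\pt$ applies $v_F$ to each coefficient, and it commutes with every $d^\jj$. For $S\in\pt^n$ and $e=(i,\jj)$ we put $S_e=d^\jj S_i$.

For $Z\subseteq\N^m$, let $C(Z)$ be the convex hull of $Z+\R^m_{\ge0}$. By Dickson's lemma it is a polyhedron, and its finitely many vertices lie in $Z$. The idempotent semiring $\Conv_m$ consists of these polyhedra, with a real weight attached to each vertex. Its operations are as follows.
\begin{itemize}
\item $C\oplus C'$ is the convex hull of the union. Each vertex is a vertex of $C$ or of $C'$, and receives the least weight that it has there.
\item $C\odot C'$ is the Minkowski sum. Each vertex is uniquely the sum of a vertex of $C$ and a vertex of $C'$, and receives the sum of their weights.
\end{itemize}
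Let $\Phi\colon\pt\to\Conv_m$ send $\sum c_\jj t^\jj$ to the polyhedron of its support, with weight $c_\jj$ at the vertex $\jj$. Put $v=\Phi\circ\tv$. Then $(v,\tv)$ is the \emph{differentially enhanced valuation} of $R^F_m$. When $F$ has value group $\R$, the map $\Phi$ is the tropical pair denoted $\mathbf\Gamma^F_m$ in \cite{GaM}.

\begin{defin}
Let $f=\sum_\lambda A_\lambda x^\lambda$ be a differential polynomial. We say that $S\in\pt^n$ is a \emph{solution of $\trop_v(f)$} if the sum
\begin{equation}\label{eq:sum}
\trop_v(f)(S)=\bigoplus_\lambda\Bigl(v(A_\lambda)\odot\bigodot_{e\in E}\Phi(S_e)^{\odot\lambda_e}\Bigr)
\end{equation}
is unchanged when any one summand is omitted. It is a solution of $\trop_v(I)$ if this holds for all $f\in I$.
\end{defin}

\subsection*{Leading terms}
Let $\Omega$ be the dense subset of $\R^m_{>0}$ formed by the vectors with rationally independent coordinates. For $\omega\in\Omega$, let $G_\omega$ be the group $\Z^m\times\R$, totally ordered by comparing the pairs $(\langle\omega,\jj\rangle,\alpha)$ lexicographically.

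On a nonempty $C\in\Conv_m$, the function $\langle\omega,\cdot\rangle$ is least at a unique vertex $\jj$. Put $\mu_\omega(C)=(\jj,\alpha)\in G_\omega$, where $\alpha$ is the weight of $\jj$, and put $\mu_\omega(\varnothing)=\infty$. The map $v_\omega=\mu_\omega\circ v$ is then given on nonzero series by
\begin{equation}\label{eq:vomega}
v_\omega\Bigl(\sum_\rr a_\rr t^\rr\Bigr)=(\jj,v_F(a_\jj)),
\end{equation}
where $\jj$ minimizes $\langle\omega,\jj\rangle$ subject to $a_\jj\ne0$. Since leading terms multiply, $v_\omega$ is a valuation on $R^F_m$.

Given $S$ and $\omega$, put $\sigma_e=\mu_\omega(\Phi(S_e))$. We speak of \emph{$(S,\omega)$-values} and \emph{$(S,\omega)$-dominant terms} when we use the valuation $v_\omega$ and the weights $(\sigma_e)_{e\in E}$. Because $\tv$ commutes with derivatives,
\begin{equation}\label{eq:sigma}
\tv(y)=S\quad\Longrightarrow\quad v_\omega(y_e)=\sigma_e\ \text{ for all }e\in E.
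\end{equation}

\begin{lem}\label{lem:dictionary}
$S$ is a solution of $\trop_v(f)$ if and only if there is no $\omega\in\Omega$ for which $f$ has an $(S,\omega)$-dominant term.
\end{lem}

\begin{proof}
By the definition of the operations, $\mu_\omega$ turns $\oplus$ into $\min$ and $\odot$ into $+$. In particular it sends the summands of \eqref{eq:sum} to the $(S,\omega)$-values of the terms of $f$. Omitting a term changes the minimum of these values exactly when that term is dominant. So it suffices to see that the maps $\mu_\omega$ together separate the elements of $\Conv_m$. They do, because each vertex of $C$ minimizes $\langle\omega,\cdot\rangle$ on $C$ for all $\omega$ in a nonempty open subset of $\R^m_{>0}$, and this subset meets $\Omega$.
\end{proof}

\section{Infinite systems of algebraic equations}\label{sec:alg}

No derivations appear in this section, and the characteristic is arbitrary.

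\subsection{From pseudovaluations to valuations}

\begin{defin}
A \emph{pseudovaluation} on a commutative ring $P$ is a map $p\colon P\to\T$ with
\[
p(0)=\infty,\quad p(1)=0,\quad p(f-h)\ge\min\{p(f),p(h)\},\quad p(fh)\ge p(f)+p(h).
\]
\end{defin}

\begin{lem}[Bergman]\label{lem:bergman}
For every pseudovaluation $q$ on $P$ there is a valuation $p\colon P\to\T$ with $p\ge q$.
\end{lem}

\begin{proof}
The pointwise supremum of a nonempty chain of pseudovaluations is a pseudovaluation. By Zorn's lemma there is a maximal pseudovaluation $p\ge q$. We use maximality twice.

First, the sequence $p(f^s)$ is superadditive, so by Fekete's lemma the limit
\[
p^*(f)=\lim_{s\to\infty}p(f^s)/s\ \ge\ p(f)
\]
exists in $\T$. Clearly $p^*(0)=\infty$, $p^*(1)=0$ and $p^*(fh)\ge p^*(f)+p^*(h)$. Given a real $r<\min\{p^*(f),p^*(h)\}$, choose a real $c$ with $p(f^i),p(h^i)\ge ri-c$ for all $i\ge0$. Integers have $p\ge0$, so the binomial theorem gives $p((f-h)^s)\ge rs-2c$, whence $p^*(f-h)\ge r$. Thus $p^*$ is a pseudovaluation, and $p^*=p$ by maximality. In particular $p(h^s)=s\,p(h)$ for all $h$ and $s$.

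Second, fix $h$ with $p(h)<\infty$. For each $f$, the sequence $p(fh^s)-s\,p(h)$, $s\ge0$, is nondecreasing and starts at $p(f)$. Call its limit $p_h(f)$. We have $p_h(0)=\infty$, and $p_h(1)=0$ by the first part. The inequality for differences passes to the limit, and the one for products follows from $p(ff'h^{2s})\ge p(fh^s)+p(f'h^s)$. So $p_h$ is a pseudovaluation, and $p_h=p$ by maximality. Hence the sequence is constant, and its first two terms give $p(fh)=p(f)+p(h)$. When $p(h)=\infty$, this equality is automatic.
\end{proof}

\subsection{Zeros with prescribed valuations}
Let $K$ be a valued field and $U$ any set. For an ideal $J\subseteq K[x_u\mid u\in U]$, put
\[
\Trop(J)=\{b\in\T^U\mid\text{no element of $J$ has a $b$-dominant term}\}.
\]
A \emph{lift} of $(J,b)$ in a valued extension $F$ of $K$ is a zero $a\in F^U$ of $J$ with $v_F(a_u)=b_u$ for all $u$.

\begin{prop}\label{prop:lift}
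Let $b\in\Trop(J)$, and let $F$ be a valued extension of $K$. Then $(J,b)$ has a lift in some valued extension of $F$.
\end{prop}

\begin{proof}
\textbf{Step 0: Reduction to finite weights.}
Set $x_u=0$ whenever $b_u=\infty$. This maps $J$ onto an ideal in the remaining variables and deletes only terms of infinite value, so it creates no dominant term. A lift for the new ideal, completed by zeros, is a lift for $J$. We may therefore assume $b\in\R^U$. Values and dominant terms then make sense in $P=F[x_u^{\pm1}\mid u\in U]$.

\textbf{Step 1: No element of $JP$ has a dominant term.}
Otherwise take such an element $f$ with as few terms as possible. After multiplying it by a monomial, we can write $f=\sum_ic_ih_i$ with nonzero $h_i\in J$ and with $c_i\in F$ linearly independent over $K$. By this independence, every monomial of $h_1$ occurs in $f$.

Let $M$ be the monomial of the dominant term of $f$. Since $h_1$ has no dominant term, it has a term of least value at a monomial $M'\ne M$. Choose $c\in F$ so that $M'$ does not occur in $f-ch_1$. Every term of $ch_1$ has value at least that of the $M'$-term of $f$, hence greater than that of the $M$-term of $f$. So $f-ch_1\in JP$ still has a dominant term at $M$, and it has fewer terms than $f$. This is a contradiction.

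\textbf{Step 2: A pseudovaluation that is infinite on $J$.}
Let $g(f)$ be the least value of a term of $f\in P$, with $g(0)=\infty$. Then $g$ is a pseudovaluation. Put
\[
q(f)=\sup\{g(f')\mid f'\equiv f \bmod JP\}.
\]
We have $q\ge g$, and $q=\infty$ on $JP$. Congruences can be subtracted and multiplied, so $q$ inherits the two inequalities from $g$. If $q(1)>0$, then $1-f'\in JP$ for some $f'$ with $g(f')>0$. The constant term of $1-f'$ is then dominant, contrary to Step 1. Hence $q(1)=0$, and $q$ is a pseudovaluation.

\textbf{Step 3: The lift.}
By Lemma \ref{lem:bergman} there is a valuation $p\ge q$ on $P$. A nonzero term $\tau=cx^\lambda$ is a unit of $P$, and
\[
g(\tau)\le p(\tau)=-p(\tau^{-1})\le-g(\tau^{-1})=g(\tau).
\]
So $p$ extends $v_F$, and $p(x_u)=b_u$. The set $\mathfrak p=p^{-1}(\infty)$ is a prime ideal containing $J$, and $p$ induces a valuation on the fraction field of $P/\mathfrak p$. The images of the $x_u$ in this field form a lift.
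\end{proof}

\begin{cor}\label{cor:L}
There is an algebraically closed valued extension $L$ of $K$, with value group $\R$, in which $(J,b)$ has a lift for every ideal $J\subseteq K[x_u\mid u\in\N]$ and every $b\in\Trop(J)$.
\end{cor}

\begin{proof}
These pairs $(J,b)$ form a set. Give each pair its own copy of the variables. In the polynomial ring over $K$ on all the copies, let $\mathbf J$ be the ideal generated by the copies of the ideals $J$, and let $\mathbf b$ be the weight vector assembled from the vectors $b$.

An expression of an element $f\in\mathbf J$ in terms of these generators involves only finitely many pairs. Applying Proposition \ref{prop:lift} to them one after another, we obtain a valued field in which they all have lifts. Together these lifts form a zero of $f$, so $f$ has no $\mathbf b$-dominant term, by Lemma \ref{lem:easy}. Thus $\mathbf b\in\Trop(\mathbf J)$, and Proposition \ref{prop:lift} gives a lift of $(\mathbf J,\mathbf b)$ in some valued field.

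Let $L$ be an algebraic closure of that field, with any extension of the valuation. Such an extension exists and takes values in $\T$, since the value group only grows to its divisible hull \cite[Chapter 3]{EP}. The pairs with $J=0$ show that every real number is a value.
\end{proof}

\section{The first part of the fundamental theorem}\label{sec:first}

From now on $K$ has characteristic $0$, the field $L$ is that of Corollary \ref{cor:L}, and $I\subseteq R^K_m\{x_1,\dots,x_n\}$ is a differential ideal. Since $E$ is countably infinite, the corollary applies to ideals of $K[x_e\mid e\in E]$.

\begin{thm}\label{thm:first}
For $S\in\pt^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $S=\tv(y)$ for a solution $y\in(R^L_m)^n$ of $I$;
\item[(b)] $S$ is a solution of $\trop_v(I_L)$;
\item[(c)] $S$ is a solution of $\trop_v(I)$;
\item[(d)] for at least one $\omega\in\Omega$, no element of $I$ has an $(S,\omega)$-dominant term.
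\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Every $f\in I_L$ vanishes at $y$. By \eqref{eq:sigma} and Lemma \ref{lem:easy}, it has no $(S,\omega)$-dominant term for any $\omega$, so Lemma \ref{lem:dictionary} gives (b). Next, (b) implies (c) because $I\subseteq I_L$, and (c) implies (d) by Lemma \ref{lem:dictionary}.

Assume (d). Write $S_i=\sum_\jj c_{i,\jj}t^\jj$. For $e=(i,\jj)$, let
\[
b_e=c_{i,\jj}+v_K(\jj!)
\]
be the constant coefficient of $S_e$. Setting $t=0$ maps $I$ onto an ideal $J$ of $K[x_e\mid e\in E]$.

\textbf{Step 1: $b\in\Trop(J)$.}
Call an element of $G_\omega\cup\{\infty\}$ \emph{large} if it is $\infty$ or its first component lies in $\N^m\setminus\{0\}$. A large element exceeds $(0,\beta)$ for every real $\beta$. For $A\in R^K_m$, we have $v_\omega(A)=(0,v_K(A(0)))$ if $A(0)\ne0$, and $v_\omega(A)$ is large otherwise. Likewise $\sigma_e=(0,b_e)$ if $b_e<\infty$, and $\sigma_e$ is large otherwise. Hence the $(S,\omega)$-value of a term $Ax^\lambda$ is $(0,\beta)$ if $A(0)x^\lambda$ has finite $b$-value $\beta$, and is large otherwise. So a $b$-dominant term of $f|_{t=0}$ comes from an $(S,\omega)$-dominant term of $f$. By (d), this does not happen for any $f\in I$.

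\textbf{Step 2: Taylor's formula.}
By Corollary \ref{cor:L}, the pair $(J,b)$ has a lift $a\in L^E$. Put
\[
y_i=\sum_{\jj\in\N^m}\frac{a_{(i,\jj)}}{\jj!}\,t^\jj .
\]
Then $\tv(y)=S$, and $y_e(0)=a_e$ for all $e$. For $f\in I$ and $\rr\in\N^m$ we have $d^\rr f\in I$, so
\[
\bigl(d^\rr(f(y))\bigr)(0)=\bigl((d^\rr f)|_{t=0}\bigr)(a)=0 .
\]
Since the characteristic is $0$, it follows that $f(y)=0$. This proves (a).
\end{proof}

\section{Initial forms and the second part of the theorem}\label{sec:initial}

Fix $S\in\pt^n$ and $\omega\in\Omega$, and let $k_L$ be the residue field of $L$. In \cite[Section 4]{GaM}, initial forms are defined using a field of multivariate Laurent series. All the coefficients that arise lie in its subring $R^L_m[t_1^{-1},\dots,t_m^{-1}]$, where \eqref{eq:vomega} still defines a valuation. For an element $A$ of this ring with $v_\omega(A)\ge0$, let $\overline A\in k_L$ be the residue class of its constant coefficient. The map $A\mapsto\overline A$ is a ring homomorphism, and $\overline A\ne0$ exactly when $v_\omega(A)=0$.

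For each $\alpha\in\R$ choose $\pi_\alpha\in L$ of valuation $\alpha$. One may use a section of $v_L$, as in \cite{GaM}, but any choice will do. Put $\varphi(\jj,\alpha)=\pi_\alpha t^\jj$ and $\varphi(\infty)=0$, so that $v_\omega\circ\varphi$ is the identity.

\begin{defin}
Let $f=\sum_\lambda A_\lambda x^\lambda\in R^L_m\{x_1,\dots,x_n\}$, and let $\theta=\mu_\omega(\trop_v(f)(S))$ be the least $(S,\omega)$-value of its terms. If $\theta=\infty$, put $\ini_{(S,\omega)}(f)=0$. Otherwise put
\[
h_f=\varphi(-\theta)\sum_\lambda A_\lambda\prod_{e\in E}\bigl(\varphi(\sigma_e)x_e\bigr)^{\lambda_e},
\qquad \ini_{(S,\omega)}(f)=\overline{h_f}.
\]
For $H=I$ or $H=I_L$, the \emph{initial ideal} $\Ini_{(S,\omega)}(H)$ is the ideal of $k_L[x_e\mid e\in E]$ generated by the $\ini_{(S,\omega)}(f)$ with $f\in H$.
\end{defin}

The valuation of the coefficient of $x^\lambda$ in $h_f$ is the value of $A_\lambda x^\lambda$ minus $\theta$. So $\overline{h_f}$ is defined, and its monomials are those of the terms of $f$ of least value. In particular, if $f$ has an $(S,\omega)$-dominant term, then $\ini_{(S,\omega)}(f)$ is a nonzero scalar times a monomial.

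\begin{thm}\label{thm:initial}
Let $H=I$ or $H=I_L$. Then $\Ini_{(S,\omega)}(H)$ contains no monomial if and only if $S$ satisfies the equivalent conditions of Theorem \ref{thm:first}.
\end{thm}

\begin{proof}
If the initial ideal contains no monomial, then no element of $I\subseteq H$ has an $(S,\omega)$-dominant term. This gives (d).

Conversely, let $y$ be as in (a). Put $z_e=y_e/\varphi(\sigma_e)$ if $\sigma_e\ne\infty$, and $z_e=1$ otherwise. By \eqref{eq:sigma}, we have $v_\omega(z_e)=0$ and $\varphi(\sigma_e)z_e=y_e$ in both cases. For $f\in H$ with $\theta\ne\infty$, substituting $z_e$ for $x_e$ gives
\[
h_f\bigl((z_e)_e\bigr)=\varphi(-\theta)f(y)=0 .
\]
Taking residues, we see that $\Ini_{(S,\omega)}(H)$ vanishes at the point $(\overline{z_e})_e\in(k_L^\times)^E$. No monomial vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $L$ as in Corollary \ref{cor:L}; it depends only on $K$. By Theorem \ref{thm:first}, the sets (1) and (2) are equal, whether (2) is formed with $I_L$ or with $I$. By Theorem \ref{thm:initial}, they equal the set (3), formed with either ideal and with one $\omega$ or with all of them.
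\end{proof}

\begin{rem}
The equality of (2) and (3) also holds over $K$ itself, as stated in \cite[Section 4]{GaM}. Suppose that $S$ has coefficients in $v_K(K)$, and choose $\pi_\alpha\in K$ whenever $\alpha\in v_K(K^\times)$. The initial forms of the elements of $I$ then have coefficients in the residue field of $K$. The proof of Theorem \ref{thm:initial} applies unchanged to the ideal they generate over that field.
\end{rem}

\section{Radii of convergence}\label{sec:radius}

Let $m=n=1$. Fix a real $\rho>1$, and give $L$ the absolute value $|a|=\rho^{-v_L(a)}$. The radius of convergence of $y=\sum a_it^i\in L[\![t]\!]$ is the supremum of the $r\ge0$ with $|a_i|r^i\to0$. Following \cite[Section 5]{GaM}, that of $S=\sum c_it^i\in\pt$ is the supremum of the $r\ge0$ with $\rho^{-c_i}r^i\to0$, where $\rho^{-\infty}=0$.

\begin{proof}[Proof of Corollary \ref{cor:B}]
By these definitions, $y$ and $\tv(y)$ have the same radius of convergence. By Theorem \ref{thm:first}, the map $\tv$ sends the solutions of $I$ in $L[\![t]\!]$ onto the solutions of $\trop_v(I)$.
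\end{proof}

\section*{Table of notations}

\begin{center}
\begin{tabular}{p{2.6cm}p{11cm}}
$\T$, $\pt$ & $\R\cup\{\infty\}$, and series in $t_1,\dots,t_m$ with coefficients in it\\
$R^F_m$ & the ring $F[\![t_1,\dots,t_m]\!]$\\
$E$ & the set of pairs $e=(i,\jj)$ indexing the variables $x_e=x_i^{(\jj)}$\\
$y_e$, $S_e$ & the derivatives $d^\jj y_i$ and $d^\jj S_i$\\
$\Conv_m$, $\Phi$ & weighted Newton polyhedra, and the map to them from $\pt$\\
$\tv$, $v$ & the coefficientwise valuation, and $\Phi\circ\tv$\\
$\Omega$ & positive vectors with rationally independent coordinates\\
$\mu_\omega$, $v_\omega$, $\sigma_e$ & the $\omega$-least weighted vertex, $\mu_\omega\circ v$, and $\mu_\omega(\Phi(S_e))$\\
$\Trop(J)$ & weights for which no element of $J$ has a dominant term\\
$L$, $k_L$ & the field of Corollary \ref{cor:L}, and its residue field\\
$I_L$ & the ideal generated by $I$ in $R^L_m\{x_1,\dots,x_n\}$
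\end{tabular}
\end{center}

\end{document}
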